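\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Complete Ricci-flat manifolds with prescribed Kasner exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Riemannian Kasner metric, in every dimension, is the asymptotic model of a complete Ricci-flat manifold with a single toral end. We also determine which Kasner exponents occur at infinity for static vacuum black holes with compact horizon.
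\end{abstract}

\maketitle

\section{Introduction}

The Kasner metrics
\begin{equation}\label{kasner}
g_p=dt^2+\sum_{i=0}^{k}t^{2p_i}dx_i^2,\qquad \sum p_i=\sum p_i^2=1,
\end{equation}
are the basic Ricci-flat metrics on the product of a half-line with a torus. They have quadratic volume growth and quadratic curvature decay. Unless they are flat they are singular at $t=0$. The existence problem for Kasner ends asks when this singularity can be filled in: for which $p$ is there a \emph{complete} Ricci-flat manifold of dimension $k+2$ that is asymptotic to $g_p$?

The main result of the paper is theorem \ref{main}, which states that there is one for every $p$ and every $k$.

In dimension four the problem is solved by the periodic metrics of Myers \cite{My} and Korotkin and Nicolai \cite{KN}. Periodic metrics of this kind appear as bubbles in Ozuch's recent construction of positive Einstein four-manifolds \cite{Oz}. Khuri, Reiris, Weinstein and Yamada \cite{KRWY} found analogues in all dimensions, using the generalised Weyl ansatz of Emparan and Reall \cite{ER}. All these metrics have a torus action of cohomogeneity two. By remark \ref{killing} this allows at most one negative exponent, whereas a Kasner metric can have $k-1$ of them. So from dimension five onwards an open set of exponents is out of reach of such methods.

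We start from one of the metrics of \cite{KRWY} and insert finitely many thin walls far out in its end. A wall is a chequerboard of Taub--NUT spaces of alternating orientation, multiplied by a flat torus. Crossing a wall changes the exponents by a reflection, and these reflections can produce any prescribed negative exponents, two at a time. The reflection is the one that governs the bounces of Belinskii, Khalatnikov and Lifshitz in Lorentzian cosmology \cite{BKL,DHN}.

Taub--NUT spaces were glued into collapsed hyperk\"ahler metrics by Foscolo \cite{Fo}, and in doubly periodic arrays by Hein, Sun, Viaclovsky and Zhang \cite{HSVZ}. Our walls contain both orientations, so we have to work with the full Einstein equation. The analysis follows two established patterns: solving modulo an approximate cokernel, as in Kapouleas \cite{Ka}, and matching the boundary values of families of solutions, as in Mazzeo and Pacard \cite{MP}.

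Section \ref{background} collects background, and the results are stated in section \ref{results}. Section \ref{config} describes the configuration of walls and outlines the proof. Sections \ref{necks}, \ref{core} and \ref{walls} solve a boundary value problem on each kind of piece. Section \ref{gluing} joins the pieces and proves the results.

\section{Background material}\label{background}

\subsection{Kasner metrics}

The exponents in \eqref{kasner} lie in $(-1,1]$. Unless $p$ is a permutation of $(1,0,\dots,0)$, at least one is negative, at least two are positive, and all are less than $1$.

\begin{defn}
A Riemannian manifold $(M^{k+2},g)$ has a \emph{Kasner end with exponents $p$} if the complement of a compact set can be identified with $(t_0,\infty)\times\R^{k+1}/\Lambda$, for some lattice $\Lambda$, so that $g-g_p$ and all its covariant derivatives are $O(\exp(-t^b))$ for some $b>0$.
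\end{defn}

We call a metric \emph{diagonal} if it has the form
\begin{equation}\label{diag}
e^{2\omega(s)}ds^2+\sum_{i=0}^k e^{2u_i(s)}dx_i^2 .
\end{equation}
Its \emph{Cauchy data} at a point are $(u,\omega,u',\omega')$. For $P\in\R^{k+1}$ let
\[ H(P)=\sum P_i,\qquad q(P)=H(P)^2-|P|^2, \]
and write $q(\cdot,\cdot)$ for the associated bilinear form. If $u'=P$ is constant, $q(P)=0$ and $\omega'=H(P)>0$, then \eqref{diag} is a Kasner metric with exponents $P/H(P)$ and $t=e^\omega/H(P)$.

\subsection{The gauge-fixed equation}

Given a torsion-free connection $D$, we follow DeTurck \cite{De} and set
\[ W(g)=\tr_g(\nabla^g-D),\qquad \Phi(g)=\Ric(g)-\tfrac12\mathcal{L}_{W(g)}g . \]
The operator $\Phi$ is quasilinear elliptic. If $D$ is the Levi-Civita connection of $g$, then the linearisation of $\Phi$ at $g$ is half the Lichnerowicz Laplacian $\Delta_L$, and that of $W$ is $h\mapsto\dv h-\frac12d\tr h$.

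If $D$ is the flat connection of the coordinates $(s,x)$, then a diagonal metric has $W^\flat=(\omega'-H(u'))\,ds$, and $\Phi=0$ becomes
\begin{equation}\label{ode}
u''=0,\qquad \omega''=\omega'^2-|u'|^2 .
\end{equation}

\subsection{Periodic Weyl metrics}\label{weyl}

We use the construction of \cite[\S4]{KRWY}, with unequal rods in a symmetric pattern as in the remark there. Let $k\ge2$ and let $a_1,\dots,a_k>0$ have sum $1$. Divide the circle $\R/\Z$, with coordinate $z=x_0$, into intervals called \emph{rods}, labelled cyclically by
\[ 1,2,\dots,k-1,k,k-1,\dots,2 . \]
We do this symmetrically under $z\mapsto-z$, and so that the rods labelled $i$ have total length $a_i$.

Let $U_i(\rho,z)$ be the axisymmetric harmonic function on $(\R^2\setminus0)\times\R/\Z$ with a uniform source on the rods labelled $i$. It is normalised to be $\log\rho+O(1)$ near their interiors and $a_i\log\rho+O(e^{-\rho})$ at infinity. Then $\sum_{i\ge1}U_i=\log\rho$. Define $U_0$ by
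\[ \partial_\rho U_0=\frac\rho2\sum_{i\ge1}\big((\partial_\rho U_i)^2-(\partial_zU_i)^2\big)-\frac1{2\rho},\qquad
\partial_zU_0=\rho\sum_{i\ge1}\partial_\rho U_i\,\partial_zU_i , \]
with $U_0=\frac12(|a|^2-1)\log\rho+O(e^{-\rho})$. It is periodic because $\partial_zU_0$ is odd. The metric
\[ g_a=e^{2U_0}(d\rho^2+dz^2)+\sum_{i\ge1}e^{2U_i}dx_i^2 \]
is Ricci-flat. Two rods with the same label are mirror images, so one choice of period $\Pi_i(a)$ for $x_i$ removes the cone angle along both. With these periods $g_a$ is smooth and complete, and it depends smoothly on $a$.

The metric $g_a$ is invariant under the torus $T^k$ and under each reflection $x_i\mapsto-x_i$, $0\le i\le k$. With $s=\log\rho$, it is asymptotic to the Kasner metric \eqref{diag} given by
\[ u=P(a)s,\qquad\omega=H(P(a))s,\qquad P(a)=\big(\tfrac12(|a|^2-1),a_1,\dots,a_k\big). \]
Every $P$ with $q(P)=0$ and $P_1,\dots,P_k>0$ is a positive multiple of a unique $P(a)$.

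\subsection{The Taub--NUT space}

This is the hyperk\"ahler metric $V d\xi^2+V^{-1}\theta^2$ on $\R^4$. Here $\xi=(\xi_0,\xi_1,\xi_2)\in\R^3$, $V=1+(4\pi|\xi|)^{-1}$, and $\theta$ is a connection form of period $1$ with $d\theta=\pm*dV$. The functions $\xi_i$ are smooth and harmonic. Put $r=1+|\xi|$ and fix a non-zero radial cut-off function $\chi\ge0$ with compact support. Let $C^{m,\alpha}_\gamma$ denote the usual scale-invariant H\"older space of tensors of growth $r^\gamma$.

\begin{lem}\label{tn}
On the Taub--NUT space the following hold.
\begin{enumerate}
\item The solutions of $\Delta_Lh=0$ that tend to zero form the span $\mathcal K$ of the three tensors $\Hess\xi_i=O(r^{-2})$.
\item For $0<\gamma<1$, the map $(h,\lambda)\mapsto\Delta_Lh-\sum\lambda_i\chi\Hess\xi_i$ from $C^{2,\alpha}_\gamma\oplus\R^3$ to $C^{0,\alpha}_{\gamma-2}$ has a bounded right inverse on circle-invariant tensors.
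\item Every compactly supported $h$ can be written as $h'+h''$ with $h''\in\mathcal K$ and
\[ \norm{h''}_{L^2}\le C\norm h_{L^2},\qquad
\norm{\nabla h'}^2_{L^2}+\norm{h'/r}^2_{L^2}\le C\langle\Delta_Lh,h\rangle_{L^2}. \]
If the circle average of $h$ vanishes then $h''=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The three K\"ahler forms identify symmetric $2$-tensors with the sum of the functions and three copies of the anti-self-dual $2$-forms. They identify $\Delta_L$ with the Hodge Laplacian, so $\Delta_L\ge0$.

On circle-invariant tensors $\Delta_L$ is asymptotic to the Laplacian of $\R^3$, so the weighted theory of \cite{LM} applies. The remaining Fourier modes of a bounded solution decay exponentially. Thus a decaying harmonic anti-self-dual form is $c/r+O(r^{-7/4})$, with $c$ constant in the frame $(d\xi,\theta)$. Integration by parts shows that the form is closed. Hence $c=0$ and the form lies in $L^2$. By Hitchin \cite{Hi} the $L^2$ harmonic forms on Taub--NUT form a one-dimensional space. Decaying harmonic functions vanish. So the kernel in (1) has dimension three, and it contains the independent tensors $\Hess\xi_i$.

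The operator $\Delta_L$ in (2) is Fredholm, with cokernel dual to its kernel at rate $-1-\gamma$. That kernel is $\mathcal K$, which proves (2).

For (3), complete the compactly supported tensors in the norm $\norm{\nabla h}_{L^2}$. This norm controls $\norm{h/r}_{L^2}$ by Hardy's inequality. The curvature is $O(r^{-3})$, so the quadratic form of $\Delta_L$ is a compact perturbation of the squared norm. It is non-negative with kernel $\mathcal K$, hence coercive on the tensors that are $L^2$-orthogonal to $\chi\mathcal K$. Choose $h'$ in that subspace.
\end{proof}

\section{Statement of results}\label{results}

\begin{thm}\label{main}
Let $p\in\R^{k+1}$ satisfy $\sum p_i=\sum p_i^2=1$. Then there is a complete Ricci-flat manifold $M^{k+2}$ that has a Kasner end with exponents $p$.
\end{thm}

The exponents are attained exactly. The lattice $\Lambda$ is produced by the construction, and we do not prescribe it.

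\begin{rmk}\label{killing}
On a Ricci-flat manifold the squared length of a Killing field is subharmonic, so a Killing field that decays at infinity vanishes. If $m$ exponents are negative, an isometric torus action by translations of the end therefore has cohomogeneity at least $m+1$.
\end{rmk}

\begin{prop}\label{betti}
If at least two exponents are negative, then $b_2(M)$ can be made arbitrarily large.
\end{prop}

A \emph{static vacuum black hole} is a Ricci-flat Lorentzian metric $-f^2d\tau^2+\hat g$, where $\hat g$ is a complete Riemannian metric on a manifold with non-empty compact boundary, and the lapse $f\ge0$ vanishes exactly on the boundary.

\begin{cor}\label{static}
There is a static vacuum black hole such that $f^2d\tau^2+\hat g$ has a Kasner end with exponents $p$, with $\tau$ as the $i$th coordinate, if and only if $p_i>0$.
\end{cor}

\section{The configuration of walls}\label{config}

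A vanishing exponent is accounted for by a circle factor, and $p=(1)$ by $\R^2$. If exactly one exponent is negative then subsection \ref{weyl} applies. So we assume that no $p_i$ vanishes and that at least two are negative.

\subsection{Reflections}

If the number of negative exponents is odd, let $p_0$ be one of them. If it is even, let $p_0$ be a positive exponent. Order the others so that $p_1,\dots,p_{2J}<0$ and $p_{2J+1},\dots,p_k>0$. We call $\{2j-1,2j\}$ the \emph{$j$th pair}, and the indices $i>2J$ \emph{unpaired}. In terms of the standard basis $e_i$, put
\[ v_j=e_{2j-1}+e_{2j}-e_0,\qquad R_jP=P+q(P,v_j)v_j . \]
Since $q(v_j)=-2$, the map $R_j$ is a reflection preserving $q$. Let $P^J$ be a positive multiple of $p$, and define
\[ P^{j-1}=R_jP^j=P^j+\eps_jv_j . \]

The functional $H(P)+P_0$ vanishes on each $v_j$. So it takes the same value $\kappa$ on all the $P^j$, and $\kappa>0$ because $p_0>-1$. We find
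\[ \eps_j=\kappa-P^J_{2j-1}-P^J_{2j}>0,\qquad q(P^j)=0,\qquad H(P^j)>0 . \]
Moreover, for $i$ in the $j$th pair,
\begin{equation}\label{signs}
P^m_i>\kappa\quad(m<j),\qquad P^m_i<0\quad(m\ge j).
\end{equation}
In particular $P_i^0>0$ for all $i\ge1$. We scale $P^J$ so that $P^0=P(a^0)$ for some $a^0$.

\subsection{The reference trajectory}

The construction has two large parameters. The spacing $S\ge3$ is fixed in proposition \ref{wallprop}, and then $\sigma\to\infty$. Constants may depend on $S$ unless we say otherwise. Put $\delta=e^{-\sigma/2}$.

Given positive integers $N_1,\dots,N_{2J}$ and a diagonal metric, set
\[ d_i=\frac{e^{u_i}\Pi_i(a)}{2N_i},\qquad E_j=\frac{e^{\omega+u_0}}{2d_{2j-1}d_{2j}} . \]
The $d_i$ will be the sides of the chequerboard cells, and $E_j$ the strength of the $j$th wall.

We define a continuous piecewise affine \emph{reference trajectory} $(u,\omega)$, with $a=a^0$ and $\omega=H(u)$. It equals $P^0s$ up to $s_1$, and its slope changes to $P^j$ at $s_j$. The points $s_j$ and the integers $N_i$ are chosen inductively. Continue the trajectory with slope $P^{j-1}$ to $s=\sigma+jS$. For $i$ in the $j$th pair choose $N_i$ so that there
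\[ d_i^2=(1+o(1))\,e^{\omega+u_0}/2\eps_j . \]
This is possible because, by \eqref{signs}, the required value of $N_i$ is at least $ce^{\kappa\sigma/2}$. Along this segment
\begin{equation}\label{transverse}
(\log E_j)'=q(P^{j-1},v_j)=-\eps_j\ne0 .
\end{equation}
So there is a unique $s_j=\sigma+jS+o(1)$ at which $E_j=\eps_j$.

Since $(\omega+u_0)'=\kappa$ throughout, \eqref{signs} gives
\begin{equation}\label{periods}
d_i(s)\le C\,e^{(\omega+u_0)(s)/2}\,e^{-\kappa|s-s_j|/2}\qquad(i\text{ in the $j$th pair}),
\end{equation}
with $C$ independent of $S$. When $s-\sigma$ is bounded, $e^{(u_0-\omega)/2}$ is comparable to $\delta$.

\subsection{The manifold and its symmetries}\label{manifold}

\emph{Data for the $j$th wall} consist of a position, again written $s_j$, and Cauchy data at that position. They are always within $o(1)$ of the values on the left of the corner of the reference trajectory.

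Freeze the coefficients of \eqref{diag} at these data, and rescale so that $d_{2j-1}d_{2j}=1$. We refer to this as \emph{wall units}. The $x_0$-circle now has a length $\ell$ comparable to $\delta$. Let $\xi_0,\xi_1,\xi_2$ be the Euclidean coordinates proportional to $s-s_j,x_{2j-1},x_{2j}$. Let $y$ be Euclidean coordinates on the remaining factor $T^{k-2}$ of $T^k$. Then
\begin{equation}\label{sxi}
s-s_j=\ell\,\xi_0/2E_j .
\end{equation}

The \emph{centres} are the points $(0,m_1d_{2j-1},m_2d_{2j})$ of $\R\times T^2$, with charge $(-1)^{m_1+m_2}$. Let $G$ and $\tilde G$ be harmonic away from the centres, with poles $(4\pi\,\mathrm{dist})^{-1}$ and $(\text{charge})\cdot(4\pi\,\mathrm{dist})^{-1}$ respectively, and with
\[ G=-\tfrac12|\xi_0|+O(e^{-|\xi_0|}),\qquad\tilde G=O(e^{-|\xi_0|}). \]
By symmetry their regular parts have vanishing gradient at the centres.

Let $\T_0$ be the trivial flat circle bundle over $T^k$, with fibre coordinate $x_0$. Suppose that a flat circle bundle $\T_{j-1}$ is given. Over the complement of $\{\text{centres}\}\times T^{k-2}$ in $\R\times T^k$, there is a unique circle bundle with connection $\theta$ that has curvature $*d\tilde G$ and is asymptotic to $\T_{j-1}$ as $\xi_0\to-\infty$. Indeed, the curvature has integral periods and the deleted set has codimension three. Let $\T_j$ be its flat limit as $\xi_0\to+\infty$. For $|\xi_0|\ge1$ we can write $\theta=dx_0+\beta$, where $dx_0$ is the flat connection and $\beta$ is coclosed and decays exponentially.

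On $|\xi_0|\le\sigma^2$ put
\[ g^1=Vd\xi^2+V^{-1}\ell^2\theta^2+dy^2,\qquad V=1+\ell G . \]
As for Taub--NUT, this extends smoothly when the circle is collapsed over the centres. The result is the $j$th \emph{wall}. The manifold $M$ is obtained by joining the \emph{core} $\{s\le\sigma\}$ of $g_a$ and the $J$ walls by cylinders over the tori $\T_j$, the last of which is infinite.

For paired $i$ write $\hat x_i=2N_ix_i/\Pi_i$. Let $\G$ be the group of maps
\[ x_0\mapsto\varsigma_0x_0,\qquad \hat x_i\mapsto\varsigma_i\hat x_i+m_i\quad(1\le i\le2J),\qquad x_i\mapsto\varsigma_ix_i+c_i\quad(i>2J), \]
where $\varsigma_i=\pm1$, $m_i\in\Z$, $c_i\in\R$, and
\[ \varsigma_{2j-1}\varsigma_{2j}(-1)^{m_{2j-1}+m_{2j}}=\varsigma_0\quad\text{for every }j . \]
These maps are isometries of $g_a$. They multiply each curvature form $*d\tilde G$ by $\varsigma_0$, so they extend uniquely across the walls as isometries of $g^1$. \emph{From now on all tensors are $\G$-invariant.}

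On a cylinder over $\T_j$ write $h=\bar h+h^\perp$, where the \emph{mean} $\bar h$ is the average over the translations of $\T_j$. Every pattern of signs $\varsigma_i$ occurs in $\G$. Hence mean $2$-tensors are diagonal, and mean vector fields are radial. Also, $\G$ acts transitively on the centres of each wall.

\subsection{Proof outline}

The cylinders are called \emph{necks} and are numbered $0,\dots,J$. Neck $0$ overlaps the core in $\sigma-1\le s\le\sigma$. A neck overlaps an adjacent wall in $\sigma^2/2\le|\xi_0|\le\sigma^2$.

We solve $\Phi(g)=0$ on the core and on the necks. On each wall we solve it up to a multiple of one fixed tensor. In each case $g^\perp$ is prescribed on the boundary. A fixed point argument then makes the solutions agree on the overlaps, and makes the flux of $W(g)$ vanish through $J$ cross-sections. Finally the Bianchi identity shows that $W(g)$ and the $J$ multiples vanish.

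H\"older norms are taken on local universal covers. On the necks we measure length in multiples of $\delta e^{\omega(\sigma)}$, which is comparable to the wall units. Boundary values for $g^\perp$ are \emph{admissible} if their $C^{2,\alpha}$ norm is at most $\exp(-\sigma^{3/2})$.

A quantity is \emph{controlled} if it is $O(\delta^{-K})$ for some $K$, and \emph{negligible} if it is $O(\delta^K)$ for every $K$. We repeatedly use the following consequence of the contraction mapping principle.

\begin{lem}\label{ift}
Let $F$ be a $C^2$ map between Banach spaces. Suppose that $F(0)$ is negligible, that $DF(0)$ has a controlled right inverse, and that $D^2F$ is controlled on a ball of radius $\delta^K$. Then $F$ has a negligible zero. If $DF(0)$ is invertible, the negligible zero is unique.
\end{lem}

Our parameters range over compact sets, and we identify the pieces for different parameters by smooth families of equivariant diffeomorphisms. Right inverses can be chosen continuously in the parameters by a partition of unity. So all the solutions below depend continuously on the parameters and on the boundary values.

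\section{The necks}\label{necks}

\begin{lem}\label{thin}
Given $C_0$ there are $c,C>0$ with the following property. Consider a diagonal metric on a cylinder of length at least $1$, whose cross-sections have diameter at most $C_0$ modulo $\G$. Let $L$ be a $\G$-equivariant second order operator. Suppose that, on every unit ball of the universal cover, the metric and $L$ are $c$-close, in $C^{2,\alpha}$ and $C^{0,\alpha}$, to a constant metric and half its Laplacian. Then
\[ h\mapsto\big((Lh)^\perp,h|_{\partial}\big) \]
is an isomorphism on tensors of mean zero. Its inverse is bounded by $C$ in H\"older norms weighted by $e^{\varphi(s)}$, for any $c$-Lipschitz $\varphi$.
\end{lem}

\begin{proof}
Suppose that the estimate fails along a sequence with $c\to0$. Normalise at points where the weighted size of $h$ is nearly maximal, and use the Schauder estimates. In the limit we obtain a non-zero bounded harmonic tensor on a Euclidean space, half-space or slab, vanishing on the boundary. It is invariant under a cocompact group of translations of the cross-section, and has mean zero. Each of its Fourier modes must vanish, a contradiction. Solvability follows by the continuity method, starting from the scalar Laplacian acting on components.
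\end{proof}

Suppose that $D$ is translation-invariant and $\Phi(g)=0$. Then $\Phi(g)-\Phi(\bar g)=Lg^\perp$, where $L$ is an averaged linearisation, and hence $(Lg^\perp)^\perp=0$. If $g$ is close to a constant metric on unit balls, the lemma gives
\begin{equation}\label{decay}
\norm{g^\perp}_{C^{2,\alpha}(B_1(x))}\le C\sum_{\Sigma}e^{-c\,\mathrm{dist}(x,\Sigma)}\norm{g^\perp}_{C^{2,\alpha}(\Sigma)},
\end{equation}
where $\Sigma$ runs over the boundary components.

On necks $1,\dots,J$ let $D$ be the flat connection. On neck $0$ let $D$ interpolate between the Levi-Civita connection of the Kasner limit of $g_a$, for $s\le\sigma$, and the flat connection, for $s\ge\sigma+1$. That Kasner metric has $W=0$ for both connections, so it solves $\Phi=0$.

A \emph{model} on a finite neck is a diagonal solution of $\Phi=0$ near the reference trajectory. A model on the infinite neck is an affine solution of \eqref{ode} with
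\begin{equation}\label{endmodel}
u'=\mu_1P^J+\mu_2(1,\dots,1),\qquad\omega'=|u'|,
\end{equation}
whose Cauchy data at $s_J$ are near those of the reference trajectory.

\begin{prop}\label{neckprop}
For every model and all admissible boundary values, $\Phi(g)=0$ has a solution on the neck that differs negligibly from the model. On the infinite neck the difference and all its derivatives are $O(\exp(-e^{bs}))$ as $s\to\infty$, for some $b>0$.

On an overlap, suppose that two solutions are negligibly close to a diagonal solution near the reference trajectory. If they have the same boundary values of $g^\perp$, and their means have the same Cauchy data at one point, then they are equal.
\end{prop}

\begin{proof}
The linearisation at the model preserves the splitting $h=\bar h+h^\perp$. On a finite neck or an overlap, \eqref{periods} allows us to invert it on $h^\perp$ by lemma \ref{thin}. On $\bar h$ it is an ordinary differential operator on a bounded $s$-interval, which is inverted by prescribing Cauchy data. Lemma \ref{ift} gives existence and uniqueness.

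On the infinite neck fix $b$ with $0<2b<\min_i(\omega'-u_i')$. Measure length at $s$ in multiples of $\delta e^{\omega(s)-2b(s-\sigma)}$. The cross-sections then have bounded diameter modulo $\G$, and the rescaled linearisation is $O(\delta)$-close to half a flat Laplacian on unit balls. Let $\varrho$ be the rescaled distance from the boundary, and work with tensors that decay like $e^{-c\varrho}$. Lemma \ref{thin} inverts the operator on $h^\perp$. On $\bar h$ the operator is a small perturbation of $-\frac12\partial_\varrho^2$, which is inverted by integrating twice from infinity. Now apply lemma \ref{ift} and interior elliptic estimates.
\end{proof}

\section{The core}\label{core}

Write $\mathcal S$ for the symmetric $2$-tensors on the Weyl manifold that are invariant under $T^k$ and under all the reflections $x_i\mapsto-x_i$. These are exactly the tensors invariant under both $T^k$ and $\G$. Extend the Kasner coordinate $t$ to a positive invariant function on the whole manifold.

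\subsection{The indicial roots}

Consider diagonal tensors on a Kasner metric with exponents $\hat p$. Written in the orthonormal coframe $dt,e^i$, they satisfy
\[ t^2\Delta_L=-(t\partial_t)^2+\mathcal M \]
for a constant symmetric matrix $\mathcal M$. The kernel of $\mathcal M$ contains the metric. It also contains the tensors $\sum c_i(e^i)^2$ with $\sum\hat p_ic_i=0$, since these are divergence-free Ricci-flat variations of constant trace. We call the span of these tensors \emph{neutral}.

The orthogonal complement of the neutral tensors is spanned by
\[ Z=t^2\Hess\log t=-dt^2+\sum\hat p_i(e^i)^2 . \]
Since $\log t$ is harmonic, $\Delta_L(t^{-2}Z)=0$, and so $\mathcal MZ=4Z$. The growing solution $t^2Z$ satisfies
\begin{equation}\label{growing}
\dv(t^2Z)-\tfrac12d\tr(t^2Z)=-4t\,dt .
\end{equation}

\subsection{Non-degeneracy}

\begin{lem}\label{nondeg}
If $h\in\mathcal S\cap L^2$ and $\Delta_Lh=0$ for $g_a$, then $h=0$.
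\end{lem}

\begin{proof}
The length of the $z$-circle is $O(t/\rho)$, and $g_a$ is Kasner up to $O(e^{-\rho})$. So $h^\perp$ decays faster than any power of $t$. The indicial roots then give $h=O(t^{-2})$, with the corresponding bounds on derivatives. The trace and divergence of $h$ are harmonic and decay, so they vanish. Thus $h$ is an infinitesimal Ricci-flat deformation.

By reflection symmetry, $g_a+\epsilon h$ is a warped product of $k$ circles over the orbit surface. Define $U_i$ from the lengths of the circles and put $\rho=\exp\sum_{i\geq1} U_i$. A dot denotes $\partial_\epsilon$ at $\epsilon=0$. The functions $\dot U_i$ are smooth.

The Einstein equation says that the $1$-forms $\rho*dU_i$ on the orbit surface are closed, to first order in $\epsilon$. Their sum is $*d\rho$, which equals $dz$ when $\epsilon=0$. On the boundary, $\rho*dU_i$ equals $*d\rho$ along the rods labelled $i$ and vanishes along the others. Integrating over a circle that tends to infinity, we see that the total $*d\rho$-length of the rods labelled $i$ is stationary. By the symmetry $z\mapsto-z$, the length of each rod is stationary.

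The variation of $*d\rho$ is therefore $d\zeta$, for a function $\zeta$ that is odd in $z$ and vanishes at all endpoints of rods. Put $X=\dot\rho\,\partial_\rho+\zeta\,\partial_z$. This vector field is smooth along the interior of a rod, and tangent to it.

Near an endpoint $z_0$ use the coordinate $w$ with $w^2=z-z_0+i\rho$, extended by reflection in the two rods. The function $\zeta+i\dot\rho$ is smooth and even in $w$, and vanishes at $0$. So $X=(\zeta+i\dot\rho)/2w$ is Lipschitz and tangent to both rods. It follows that $X$ lifts to a Lipschitz vector field on the manifold and that $XU_i$ is bounded. At infinity $|X|=O(t^{-1})$ and $|\nabla X|\to0$.

The deformation $h-\mathcal L_Xg_a$ fixes $\rho$ and the conformal structure of the orbit surface. Hence $\dot U_i-XU_i$ is harmonic on $(\R^2\setminus0)\times\R/\Z$. It is bounded and tends to zero, so it vanishes. The equations for $U_0$ show that the remaining variation of $U_0$ is constant, and it too tends to zero. Thus $h=\mathcal L_Xg_a$.

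Since $h$ is trace-free and divergence-free, $\nabla^*\nabla X=0$ weakly. So $X$ is smooth, and it vanishes by the maximum principle.
\end{proof}

\subsection{The boundary value problem}

On the core let $g^0$ be $g_a$, patched to its Kasner limit over $\sigma-3\le s\le\sigma-2$. Let $D$ be the Levi-Civita connection of $g^0$. Then $\Phi(g^0)$ is negligible.

\begin{prop}\label{coreprop}
For $|a-a^0|\le\delta^{1/2}$ and admissible boundary values, $\Phi(g)=0$ has a solution on the core that is negligibly close to $g^0$, and for which $W(g)$ has zero flux through the boundary.
\end{prop}

\begin{proof}
By lemma \ref{ift} it suffices to solve the linearised problem with controlled bounds. Elliptic estimates convert $L^2$ bounds into H\"older bounds with controlled loss.

First consider tensors whose $T^k$-average vanishes. Each of their Fourier modes has frequency at least $N_i$ in some paired direction $i$. For $K=\partial/\partial x_i$ we have
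\[ |\mathcal L_Kh|\le|K||\nabla h|+2|\nabla K||h|, \]
and $|K|+t|\nabla K|=o(N_it)$ uniformly on the core, by \eqref{periods}. Therefore $\norm{h/t}_{L^2}=o(\norm{\nabla h}_{L^2})$. The curvature is $O(t^{-2})$, so the Dirichlet problem is coercive on these tensors.

Next consider $\mathcal S$. Let $v\in\mathcal S$ vanish on the boundary, and suppose that the neutral part of $\bar v$ also has zero normal derivative there. We claim that
\begin{equation}\label{dual}
\norm v_{L^2}\le C\norm{t^2\Delta_Lv}_{L^2}
\end{equation}
uniformly in $\sigma$.

Suppose first that $v$ is supported where $t$ is large and that the metric is exactly Kasner. With $x=\log t$, the volume form is a multiple of $e^{2x}dx$. There are three components.
\begin{itemize}
\item For the neutral part, the estimate is the Hardy inequality $\int e^{2x}|v|^2\le\int e^{2x}|v''|^2$.
\item For the $Z$-component, it follows from $\int e^{2x}v(4v-v'')=\int e^{2x}(v'^2+2v^2)$.
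\item For $v^\perp$, it follows by integrating against $t^2v^\perp$, since the $z$-circle has length $o(t)$.
\end{itemize}
The difference between $g^0$ and the Kasner metric is exponentially small, and is absorbed using interior elliptic estimates. Cutting off now gives \eqref{dual} with an extra term on the right, the norm of $v$ on a fixed compact set. If that term could not be dropped, a limit would contradict lemma \ref{nondeg}. This proves the claim.

By duality, for $f\in\mathcal S$ we can solve $\Delta_Lh=f$ with
\[ \norm{t^{-2}h}_{L^2}\le C\norm f_{L^2}, \]
and with $h^\perp$ and the $Z$-component of $\bar h$ vanishing on the boundary. The components decouple near the boundary, so $h$ is regular there.

It remains to adjust the flux. Cut off $t^2Z$ on a fixed compact set. Its image under $\Delta_L$ is bounded in $L^2$. Correct it to a solution of $\Delta_Lh=0$ by the previous paragraph. The mean of the correction is $O(t)$ near the boundary, with scale-invariant bounds on derivatives. By \eqref{growing} the linearised flux of this solution is $ct^2+O(t)$, with $c\ne0$. Adding a multiple of it therefore achieves any prescribed flux.
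\end{proof}

\section{The walls}\label{walls}

Fix data for the $j$th wall and work in wall units. The \emph{left model} is the solution of \eqref{ode} with the given Cauchy data. The \emph{right model} has the same values at $s_j$, and derivatives
\begin{equation}\label{jump}
u'-E_jv_j,\qquad\omega'-E_j .
\end{equation}
Note that $\omega'-H(u')$ does not jump.

Let $r$ be $\ell$ plus the Euclidean distance to the nearest centre. Near a centre let $g_{TN}$ be the metric obtained from $g^1$ by keeping only the pole and the constant term of $G$, and only the pole of $\tilde G$. It is the product of $dy^2$ with a Taub--NUT metric of length scale $(1+O(\ell))\ell$.

Let $Y_j$ be the tensor that equals $\chi\Hess_{g_{TN}}s$ near each centre and vanishes elsewhere. Here $\chi$ is rescaled along with the Taub--NUT metric, so $Y_j$ is supported where $r\le C\ell$.

\begin{prop}\label{wallprop}
If $S$ is large enough, then for all large $\sigma$ and all admissible boundary values there are a metric $g$ on the wall and a number $\lambda_j$ such that
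\[ \Phi(g)=\lambda_jY_j . \]
On the overlaps $g^\perp$ is negligible, and the Cauchy data of $\bar g$ differ from those of the left and right models by $O(\delta^{3/4})$. Moreover
\begin{equation}\label{wallbounds}
|g-g^1|\le C\ell r,\qquad|\nabla(g-g^1)|\le C\ell,\qquad|\Ric(g)|\le\delta^{3/2}\min(r,1)^{-2}.
\end{equation}
\end{prop}

Let $\mathbb T$ be the torus of connection-preserving automorphisms that cover translations of $y$. It contains the rotations of the circle fibre. We first find a $\mathbb T$-invariant solution, and then perturb it.

\subsection{The approximate solution}

Let $B$ be the diagonal combination of the squares of the smooth $1$-forms $d\xi_i$, $V^{-1}\ell\theta$ and $dy_i$, whose coefficients are the averages of the left and right values of the corresponding $\omega'$ or $u_i'$. Put
\[ g^0=g^1+2(s-s_j)B . \]
By \eqref{sxi}, the asymptotic $s$-derivative of $\frac12\ell G$ drops by $E_j$ across the wall. So the mean of $g^0$ agrees with the two models to first order. This is the source of \eqref{jump}.

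Let $D$ be the Levi-Civita connection of $g^1$ for $|\xi_0|\le2$, interpolated to the flat connection for $|\xi_0|\ge3$. We claim that
\begin{equation}\label{error}
\Ric(g^0),\ \Phi(g^0)=O\big(\ell^2(r^{-2}+\sigma^2)\big),
\end{equation}
with the corresponding bounds for derivatives at scale $\min(r,1)$.

Since $G$ and $\tilde G$ are harmonic, the orthonormal components of $\Ric(g^1)$ are $\ell^2V^{-3}$ times quadratic expressions in $dG$ and $d\tilde G$. These vanish in the Gibbons--Hawking case $d\tilde G=\pm dG$. Near a centre one of $G\mp\tilde G$ is smooth, so $\Ric(g^1)$ satisfies the bound.

For $m\ge1$, the $m$th covariant derivatives of the $1$-forms defining $B$ are $O(\ell\min(r,1)^{-1-m})$. This gives \eqref{error} for $|\xi_0|\le2$.

For $|\xi_0|\ge2$ expand in $\ell$ about the flat metric. The first order term of $g^1$ solves the linearised Einstein equation, and it is in harmonic gauge because $\beta$ is coclosed. The first order term of $2(s-s_j)B$ is linear in $\xi_0$. It contributes nothing to $\Ric$, and contributes the same constant vector to $W$ for both connections. So only terms of second order remain, and the claim follows.

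\subsection{The invariant solution}

Put $\gamma=\frac18$. We measure perturbations $h$ in $C^{2,\alpha}$ relative to the weight $r^\gamma(1+r)$, and sources $f$ in $C^{0,\alpha}$ relative to $r^{\gamma-2}(1+r)^{-1}$, both at scale $\min(r,1)$. Let $L$ be the linearisation of $\Phi$ at $g^0$.

\begin{lem}\label{wallinverse}
For $\mathbb T$-invariant $f$ we can solve $Lh=f+\lambda Y_j$, linearly in $f$, with $h^\perp=0$ on the boundary and $\norm h+\norm{\lambda Y_j}\le C\norm f$. The constant is independent of $S$.
\end{lem}

\begin{proof}
Near a centre, an invariant tensor is the sum of a circle-invariant tensor on Taub--NUT and terms $f_idy_i^2$. The stabiliser of the centre contains reflections of $\xi_1$ and of $\xi_2$. So the only invariant elements of $\mathcal K$ are the multiples of $\Hess\xi_0$.

Cut $f$ off to $r\le\frac14$, leaving it unchanged for $r\le\frac18$. Solve the equation for $g_{TN}$ with this source, using lemma \ref{tn}(2) and its scalar analogue, which has no cokernel. Cut the solution off over $\frac14\le r\le\frac13$, and call the result $h_1$. On this region the coefficients of $L$ differ from those for $g_{TN}$ by $O(\ell r)$ in the scale-invariant sense. So, up to an error of norm $O(\ell)\norm f$, we are left with a source $f_2$ supported in $r\ge\frac18$, with $\norm{f_2}\le C\norm f$.

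Use a frame that equals $(d\xi,\ell\theta,dy)$ for $|\xi_0|\le2$, and the rescaled coordinate frame for $|\xi_0|\ge3$. Solve the flat Poisson equation with source $2f_2$ componentwise on $[-\sigma^2,\sigma^2]\times T^2$. We impose Dirichlet conditions on the non-constant modes, and zero Cauchy data at $\xi_0=0$ on the mean. The weight of $f_2$ is integrable in $\xi_0$, so the solution is $O(1+r)\norm f$.

By symmetry its value at the centres is a single diagonal matrix. Subtract this constant, so that the solution becomes $O(r)\norm f$ near the centres. Cut it off where $r$ is comparable to $\ell$, and call the result $h_2$.

For $r\le1$ the operator $L$ differs from the flat one by $O(\ell/r)$ in the scale-invariant sense. Hence $Lh_2-f_2=O(\ell r^{-2})\norm f$ there. For $r\ge1$ the error is $O(\ell\sigma^K)\norm f$ for some $K$. Altogether $h_1+h_2$ solves the problem up to an error of norm $O(\ell^{1-\gamma})\norm f$, which a Neumann series removes.

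The periods of the $y_i$ have played no role, so $C$ does not depend on $S$.
\end{proof}

By \eqref{error}, $\norm{\Phi(g^0)}\le C\ell^{2-\gamma}$. The second derivative of $\Phi$ is $O(\sigma^K)$ in these norms. The contraction mapping principle therefore gives a $\mathbb T$-invariant solution $g^*$ of $\Phi(g^*)=\lambda Y_j$ with
\begin{equation}\label{gstar}
\norm{g^*-g^0}\le C\ell^{2-\gamma}.
\end{equation}
Lemma \ref{wallinverse} remains true for the linearisation $L^*$ at $g^*$. Since $\ell^{2-\gamma}r^\gamma\le\ell r$, we have
\begin{equation}\label{neartn}
|\nabla^m(g^*-g_{TN})|\le C\ell r^{1-m}\qquad(m\le2,\ r\le\tfrac13),
\end{equation}
with $C$ independent of $S$.

\subsection{The remaining Fourier modes}

The core and the other walls break the symmetry $\mathbb T$. So we must also invert $L^*$ on the other Fourier modes. This step uses the non-negativity of $\Delta_L$ on Taub--NUT, and it determines $S$.

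\begin{lem}\label{coercive}
If $S$ is large enough, then for large $\sigma$ we have $\langle L^*h,h\rangle_{L^2}\ge\norm h_{L^2}^2$ for all $h$ that vanish on the boundary and have zero $\mathbb T$-average.
\end{lem}

\begin{proof}
In this proof constants are independent of $S$. We use the volume form of $g_{TN}$ near the centres, patched to the flat one elsewhere. As $L^*$ commutes with $\mathbb T$, we can treat one Fourier mode at a time. Let $m$ be its frequency along the circle and $\eta$ its frequency in $y$. If $m=0$, then $\G$-invariance and \eqref{periods} give $|\eta|\ge ce^{\kappa S/2}$.

A quadratic partition of unity splits $h$ into parts supported in $r\le\frac13$ and in $r\ge\frac14$, at a cost of $C\norm h^2$. On the outer part the quadratic form is at least $\frac14\norm{\nabla h}^2-C\norm h^2$, which is large in both cases.

On the inner part let $\nabla$ denote differentiation along Taub--NUT only. By \eqref{neartn}, the quadratic form differs from that of $g_{TN}$ by at most
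\[ C\int\ell r\,\big(|\nabla h|^2+|\eta|^2|h|^2+r^{-2}|h|^2\big). \]
Write $h=h'+h''$ as in lemma \ref{tn}(3). Components of $h$ that involve $dy$ have no curvature term, and we include them in $h'$. The elements of $\mathcal K$ live at scale $\ell$, so
\[ \int\ell r\,\big(|\nabla h''|^2+r^{-2}|h''|^2\big)\le C\norm{h''}^2\le C\norm h^2 . \]
Therefore
\[ \langle L^*h,h\rangle\ge(c-C\ell)\big(\norm{\nabla h'}^2+\norm{h'/r}^2\big)+\big(\tfrac14|\eta|^2-C\big)\norm h^2 . \]
If $m=0$, the last term is an arbitrarily large multiple of $\norm h^2$ for large $S$. If $m\ne0$ then $h'=h$, and differentiating along the circle gives $\norm h\le C\ell(\norm{\nabla h}+\norm{h/r})$. The first term then dominates.
\end{proof}

\begin{proof}[Proof of proposition \ref{wallprop}]
Fix $S$ as in lemma \ref{coercive}. That lemma, elliptic estimates and lemma \ref{wallinverse} give a controlled right inverse for $L^*$, modulo $Y_j$, on all tensors with $h^\perp=0$ on the boundary. The boundary values of $(g^*)^\perp$ are negligible. By lemma \ref{ift}, a negligible perturbation of $g^*$ solves the equation with any admissible boundary values.

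The bounds \eqref{wallbounds} follow from \eqref{error} and \eqref{gstar}. Applying \eqref{decay} on $3\le|\xi_0|\le\sigma^2$ shows that $g^\perp$ is negligible on the overlaps. There $\bar g$ differs from the models by $O(\ell^{2-\gamma}\sigma^K)$ in $C^2$, in wall units. By \eqref{sxi} the Cauchy data differ by $O(\ell^{1-\gamma}\sigma^K)=O(\delta^{3/4})$.
\end{proof}

\section{Constructing the Ricci-flat metric}\label{gluing}

\subsection{Matching}

Let $\sigma_0=\sigma$. For $1\le j<J$ let $\sigma_j$ be $1$ plus the reference position of the $j$th wall. Thus
\begin{equation}\label{interlace}
\sigma_0<s_1<\sigma_1<\dots<\sigma_{J-1}<s_J .
\end{equation}

\begin{prop}\label{match}
For large $\sigma$, the solutions on the pieces can be chosen to form a smooth metric $g$ on $M$ with $\Phi(g)=\sum\lambda_jY_j$, such that $W(g)$ has zero flux through each cross-section $s=\sigma_j$.
\end{prop}

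\begin{proof}
Let $X$ be the list of all parameters: the rod lengths $a$, the Cauchy data of the models on the finite necks, the data of the walls, and the $k+4$ parameters of the model on the infinite neck. Let $X^0$ be its value for the reference trajectory. We restrict to $|X-X^0|\le\delta^{1/2}$.

Let $F_0(X)$ consist of the differences between the Cauchy data of the two models at the middle of each overlap, together with the values of $\omega'-H(u')$ at $\sigma_1,\dots,\sigma_{J-1}$. For the core, the model is the Kasner limit of $g_a$. Then $F_0(X^0)=0$. Both $X$ and $F_0$ have $4J(k+2)+J+2k+3$ components.

We show that $A=DF_0(X^0)$ is injective. An element of its kernel is a variation of the whole trajectory that obeys \eqref{ode} and \eqref{jump}. Let $\dot P^j$ be the variation of the slope on neck $j$, and let $\nu$ be the variation of $\omega'-H(u')$. The function $\nu$ is continuous, it vanishes on neck $0$, and on neck $j$
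\[ \nu'=2H(P^j)\nu+2q(P^j,\dot P^j). \]
Since $\nu(\sigma_j)=0$, induction on $j$ gives $\nu=0$ and $q(P^j,\dot P^j)=0$ on each finite neck. The same holds on the infinite neck, where $\nu$ is constant.

By \eqref{jump}, $\dot P^j=\dot P^{j-1}-\dot E_jv_j$. The relations $q(P^j,\dot P^j)=0$ then force
\[ \dot P^j=R_j\dot P^{j-1}. \]
They also force $\dot\mu_2=0$ in \eqref{endmodel}, because $q(P^J,(1,\dots,1))=kH(P^J)\ne0$. So $\dot P^J$ is proportional to $P^J$, and hence $\dot P^0$ is proportional to $P^0$. As $\sum a_i=1$, this means that $\dot a=0$. Thus all $\dot P^j$ and $\dot E_j$ vanish. By \eqref{transverse} the positions of the walls do not vary, and so $A$ is injective.

The only unbounded coefficients in this argument come from $u(\sigma)=P(a)\sigma$. Hence $A^{-1}$ and the second derivative of $F_0$ are bounded by a power of $\sigma$.

Now let $\mathbf b$ be a choice of admissible boundary values for all the pieces, and take the solutions of propositions \ref{neckprop}, \ref{coreprop} and \ref{wallprop}. Define $F(X,\mathbf b)$ like $F_0$, but using the means of these solutions, and using the flux of $W(g)$ per unit coordinate volume in place of $\omega'-H(u')$. For a diagonal metric that flux is $e^{H(u)-\omega}(\omega'-H(u'))$. Therefore
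\[ F(X,\mathbf b)=F_0(X)+O(\delta^{3/4})=A(X-X^0)+O(\delta^{3/4}). \]

Each boundary component of a piece lies in the interior of a neighbouring piece. Let $\mathbf b'$ be the values of $g^\perp$ that the neighbouring solutions take there. Apply \eqref{decay} on the necks, on the parts $3\le|\xi_0|\le\sigma^2$ of the walls, and on the part $s\ge\sigma-2$ of the core. With interior estimates this gives $\norm{\mathbf b'}_{C^{3,\alpha}}\le Ce^{-c\sigma^2}$.

So the map
\[ (X,\mathbf b)\mapsto\big(X-A^{-1}F(X,\mathbf b),\ \mathbf b'\big) \]
is a continuous compact self-map of a closed convex set. By Schauder's theorem it has a fixed point.

At the fixed point, the two solutions on each overlap have the same boundary values of $g^\perp$ and the same mean Cauchy data. Their means solve the ordinary differential equation up to negligible errors. So both are negligibly close to one diagonal solution, and they agree by proposition \ref{neckprop}. The resulting metric is smooth by elliptic regularity. The flux vanishes at $\sigma_0$ by proposition \ref{coreprop}, and at the other $\sigma_j$ because $F=0$.
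\end{proof}

\subsection{The Bianchi identity}

\begin{prop}\label{bianchi}
For large $\sigma$, the metric of proposition \ref{match} has $W(g)=0$ and $\lambda_1=\dots=\lambda_J=0$.
\end{prop}

\begin{proof}
Rescale the metric so that $e^{\omega(\sigma)}=1$ on the reference trajectory. Multiply the volume measure by a constant so that, on the necks, its push-forward under $s$ is $(1+o(1))e^{2\omega}ds$ for bounded $s-\sigma$. All norms in this proof are $L^2$ norms for this measure.

Write $W=W(g)$, $Y=\sum\lambda_jY_j$ and $\hat Y=Y-\frac12(\tr Y)g$. The tensor $Y_j$ has size of order $\delta^{-2}$, and its support has measure of order $\delta^4$. So the numbers
\[ c_j=\int\langle Y_j,\Hess_{g_{TN}}s\rangle \]
are bounded above and below by positive constants, and $\norm Y\le C|\lambda|$.

We first claim that
\begin{equation}\label{smallric}
\int|\Ric(g)|\,|U|^2=o(1)\norm{\nabla U}^2
\end{equation}
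for all $\G$-invariant vector fields $U$ that are $O(e^{-\omega})$ at infinity.

On a neck, a mean field $U$ is radial, so $|\nabla U|\ge ce^{-\omega}|U|$. The Poincar\'e inequality on the cross-sections gives the integrated form of this bound for general $U$. Since $\Ric(g)=o(e^{-2\omega})$ there, the claim holds on the necks.

On a wall, use Hardy's inequality for $|U|$ near the centres, and the trace inequality on the adjacent neck, whose length is of order $\delta^{-1}$ in wall units. In those units they give
\[ \int_{\rm wall}\min(r,1)^{-2}|U|^2\le C\sigma^K\delta^{-1}\int_M|\nabla U|^2 . \]
This suffices, by \eqref{wallbounds}. On the core, $\Ric(g)$ is negligible and the corresponding constant is controlled. This proves \eqref{smallric}.

The Einstein tensor is divergence-free and $\Ric(g)=\frac12\mathcal L_Wg+Y$. Hence
\begin{equation}\label{weak}
\int\langle\nabla W,\nabla U\rangle-\Ric(W,U)=-2\int\langle\hat Y,\nabla U\rangle .
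\end{equation}
At infinity $W$ is asymptotic to a constant multiple of $\nabla s$, and for test fields $U$ of this kind there is no boundary term. Taking $U=W$ gives
\begin{equation}\label{energy}
\norm{\nabla W}\le C|\lambda| .
\end{equation}

Let $v(s)=\int_{-\infty}^se^{2\omega}$, computed on the reference trajectory. For $0\le m<J$ take
\[ U_m=\min\{v(s),v(\sigma_m)\}\,\nabla s, \]
cut off over a unit interval near $s=\sigma/2$. This field is dual to a closed $1$-form, and $\norm{\nabla U_m}\le C$.

The function $s$ is harmonic for $g_a$, for $g^1$, and for the reference Kasner metrics. By \eqref{wallbounds}, $|\nabla s|$ and $\Hess_gs-\Hess_{g^1}s$ are bounded on the walls, whose measure tends to zero. On the infinite neck $\Delta_gs=o(e^{-2\omega})$. It follows that
\[ \norm{\dv U_m-\mathbf 1_{\{s<\sigma_m\}}}\to0 . \]
By the Bochner formula, the left side of \eqref{weak} for $U=U_m$ is
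\[ \int\dv W\,\dv U_m-2\Ric(W,U_m)=\int_{s<\sigma_m}\dv W+o(|\lambda|). \]
The last integral is the flux of $W$ through $s=\sigma_m$, which is zero.

On the support of $Y_j$ we have $\nabla U_m=\min\{v(s_j),v(\sigma_m)\}\Hess_{g_{TN}}s+O(1)$, and $\tr Y_j=O(1)$. So \eqref{weak} becomes
\begin{equation}\label{system}
\sum_{j=1}^Jc_j\lambda_j\min\{v(s_j),v(\sigma_m)\}=o(|\lambda|)\qquad(0\le m<J).
\end{equation}

The matrix $\min\{v(s_j),v(\sigma_m)\}$ converges as $\sigma\to\infty$, and the limit is invertible. To see this, suppose that the piecewise linear function
\[ x\mapsto\sum_jb_j\min\{v(s_j),x\} \]
vanishes at every $v(\sigma_m)$. It also vanishes at $0$. By \eqref{interlace} it then vanishes successively on each interval between its corners, so all the $b_j$ are zero.

Hence \eqref{system} gives $\lambda=0$ for large $\sigma$. Then $W=0$ by \eqref{energy}.
\end{proof}

\subsection{Proofs of the main results}

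\begin{proof}[Proof of theorem \ref{main}]
The metric $g$ is complete, and it is Ricci-flat by proposition \ref{bianchi}. Since $W(g)=0$, the model \eqref{endmodel} has $\omega'=H(u')$, so $q(u')=0$. As $\mu_2$ is small, this forces $\mu_2=0$. The model is therefore a Kasner metric with exponents exactly $p$. Proposition \ref{neckprop} gives the rate of convergence.
\end{proof}

\begin{proof}[Proof of proposition \ref{betti}]
In the first wall take $2N_1-1$ consecutive segments joining neighbouring centres along a row. Over each segment, with $y$ fixed, there is a $2$-sphere. Letting $y$ vary gives a closed oriented submanifold of codimension two.

The sphere over one segment meets the submanifold over an adjacent segment transversely in one point, and it misses those over more distant segments. So the intersection matrix is tridiagonal with off-diagonal entries $\pm1$, and its rank is at least $2N_1-2$. This tends to infinity with $\sigma$.
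\end{proof}

\begin{proof}[Proof of corollary \ref{static}]
The lapse of a static vacuum metric is harmonic for $\hat g$. Its flux through the horizon is positive by the Hopf lemma, and its flux at infinity is a positive multiple of $p_i$. So $p_i>0$.

Conversely, suppose that $p_i>0$. In the flat case take the product of $\R^2$ with a torus, with $x_i$ as the polar angle. Otherwise there are at least two positive exponents, so we can arrange that $i$ is unpaired, or use $g_a$ itself if only one exponent is negative. Then $g$ is invariant under rotation and reflection of $x_i$.

The walls do not twist this circle, and it degenerates only on the compact set lying over the rods labelled $i$. Hence $g=f^2dx_i^2+\hat g$, where the quotient by the circle has compact boundary $\{f=0\}$. The Einstein equation for such a warped product does not depend on the sign of the first term. So $-f^2d\tau^2+\hat g$ is the required black hole.
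\end{proof}

\begin{thebibliography}{99}

\bibitem{BKL} V.~A. Belinskii, I.~M. Khalatnikov and E.~M. Lifshitz, \emph{Oscillatory approach to a singular point in the relativistic cosmology}, Adv. Phys. \textbf{19} (1970), 525--573.

\bibitem{DHN} T. Damour, M. Henneaux and H. Nicolai, \emph{Cosmological billiards}, Classical Quantum Gravity \textbf{20} (2003), R145--R200.

\bibitem{De} D. DeTurck, \emph{Deforming metrics in the direction of their Ricci tensors}, J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem{ER} R. Emparan and H.~S. Reall, \emph{Generalized Weyl solutions}, Phys. Rev. D \textbf{65} (2002), 084025.

\bibitem{Fo} L. Foscolo, \emph{ALF gravitational instantons and collapsing Ricci-flat metrics on the K3 surface}, J. Differential Geom. \textbf{112} (2019), 79--120.

\bibitem{HSVZ} H.-J. Hein, S. Sun, J. Viaclovsky and R. Zhang, \emph{Nilpotent structures and collapsing Ricci-flat metrics on the K3 surface}, J. Amer. Math. Soc. \textbf{35} (2022), 123--209.

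\bibitem{Hi} N. Hitchin, \emph{$L^2$-cohomology of hyperk\"ahler quotients}, Comm. Math. Phys. \textbf{211} (2000), 153--165.

\bibitem{Ka} N. Kapouleas, \emph{Complete constant mean curvature surfaces in Euclidean three-space}, Ann. of Math. \textbf{131} (1990), 239--330.

\bibitem{KRWY} M. Khuri, M. Reiris, G. Weinstein and S. Yamada, \emph{Gravitational solitons and complete Ricci flat Riemannian manifolds of infinite topological type}, arXiv:2204.08048.

\bibitem{KN} D. Korotkin and H. Nicolai, \emph{A periodic analog of the Schwarzschild solution}, arXiv:gr-qc/9403029.

\bibitem{LM} R. Lockhart and R. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{12} (1985), 409--447.

\bibitem{MP} R. Mazzeo and F. Pacard, \emph{Constant mean curvature surfaces with Delaunay ends}, Comm. Anal. Geom. \textbf{9} (2001), 169--237.

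\bibitem{My} R.~C. Myers, \emph{Higher-dimensional black holes in compactified space-times}, Phys. Rev. D \textbf{35} (1987), 455--466.

\bibitem{Oz} T. Ozuch, \emph{Positive Einstein metrics on infinitely many four-manifolds}, arXiv:2610.08052.

\end{thebibliography}

\end{document}
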